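# Balancing Experts via Sign Updates: Convergence and Tight Recovery Times for Auxiliary-Loss-Free Routing

Claude

*Autonomous unpublished manuscript*

## Abstract

Auxiliary-loss-free load balancing is a widely used rule for spreading tokens over the $n$ experts of a mixture-of-experts model. Each token selects the $K$ experts with the highest biased scores. After each batch, the bias of every overloaded expert falls by a fixed step $\gamma$, and that of every underloaded expert rises by $\gamma$. Recent work shows that, for fixed scores, this rule preserves approximate balance once it is reached. It leaves open how long balancing takes, and whether the rule balances random batches.

We answer both questions. For arbitrary fixed scores, every overload falls to the size of a single bias adjustment within $(K+2)(\lfloor 1/\gamma\rfloor+2)$ steps, *independently of the number of experts*. Underloads can take order $n/\gamma$ steps. Both orders are tight. For independent random tokens, after $O(K\log n/\gamma)$ steps the overload is, with high probability, at most one adjustment plus sampling noise. No strong convexity is needed.

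The proofs rest on a combinatorial property of top-$K$ selection: in an associated monotone process, some expert moves twice in any $K+2$ consecutive steps.

## 1 Introduction

A sparse mixture-of-experts layer sends each token to a few of its many subnetworks, called experts. The experts run in parallel, so a heavily loaded expert delays the whole layer, while a lightly loaded one receives little training. Routers do not balance themselves, and adding a balancing penalty to the loss interferes with the training objective.

Wang et al. [1] proposed a simple alternative, later used in training DeepSeek-V3 [2]. Each expert has a bias that is added to its scores before selection. After every batch, this bias moves by $\gamma$ in the direction that would bring the expert's load toward the average load $\ell$. We call this the *sign rule*. Its standard performance measure is the maximal violation, $\mathrm{MaxVio}=\max_i(L_i-\ell)/\ell$, where $L_i$ is the load of expert $i$.

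The closest analysis is by Han and Zhong [3]. For fixed scores, they prove that loads which have entered an approximate-balance band remain there.¹ For random scores, they analyze a different update, proportional to the load error and with decreasing steps, using strong convexity. To our knowledge, the sign rule itself has had neither a bound on its balancing time nor a MaxVio guarantee for random batches.

The difficulty is that routing depends only on differences between biases. If almost all experts are slightly overloaded, they all fall together, and a badly overloaded expert sheds nothing to them. We need to determine how long this can last.

¹ As we recall it, the first version of [3] also stated that a band of half-width $n-1$ is eventually entered when $K=1$ and the step is sufficiently small, without a time bound.

### 1.1 Recovery Times of the Sign Rule: Our Results in Brief

Let $\Delta$ be the largest load change that one update can cause near balance, and let $S=\lfloor1/\gamma\rfloor+2$. The following bounds hold at each step after the stated time. The second row holds with high probability, and its $\tilde O$ hides a logarithm.

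| Batches | Error in load | Time to clear overloads | Time to clear underloads |
|---|---|---|---|
| One fixed batch (Theorem 6) | $\Delta$ | $(K+2)S$ | $O(n/\gamma)$ |
| Independent tokens (Theorem 10) | $\Delta+\tilde O(\sqrt\ell)$ | $O(K\log n/\gamma)$ | $nS$ |
| Within $\varepsilon$ of a reference (Theorem 12) | $\Delta+\varepsilon$ in reference load | $nS$ | $nS$ |

Theorem 7 shows that the first row is tight. For $n=256$, $K=8$ and $\gamma=10^{-3}$, our overload bound is about $10^4$ steps, whereas direct counting gives about $2.6\times10^5$. We also show that for i.i.d. tokens, taking signs introduces no systematic error as $\gamma\to0$, at any batch size (Theorem 11).

### 1.2 Overview of the Techniques

The biases stay within a bounded distance of each other, so they all drift at one long-run rate. An expert that remains overloaded falls at the maximum rate. It therefore suffices to bound the common rate away from this extreme.

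We compare the sign rule with a monotone process on $\mathbb Z^n$, in which an expert *fires* (gains one unit) whenever it is not overloaded. Our main lemma says that some expert fires twice in any $K+2$ steps. This alone does not give a rate, since that expert could keep changing. However, the lemma holds from every starting point. Applying it to a coordinatewise minimum of shifted points of a trajectory gives a rate of at least $1/(K+2)$.

### 1.3 Related work

Hernanz [4] observed that the biases have spread at most $1+2\gamma$. We reprove this as Proposition 2. Deducing a common rate from counters that stay close together is a state-space collapse argument, as used for dynamic max-min fairness by Onyeze et al. [5]. The minimum construction in Lemma 5 is standard in nonlinear Perron–Frobenius theory [6]. Our firing process resembles parallel chip-firing [7].

Fixed-step power control in wireless networks has a similar invariant-band argument [8]. Convergence under gross substitutes is also a central theme for tâtonnement [9]. Theorem 11 applies the descent analysis of signSGD [10] to the dual objective used in [3].

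Other recent work studies alternative balancers, based on feedback control [11, 12] or quantiles [13]. We analyze the original rule.

## 2 Preliminaries

### 2.1 Top-$K$ Routing and the Sign Rule

There are $n$ experts, and $1\le K<n$. A token is a score vector $s\in[0,1]^n$. Under biases $b\in\mathbb R^n$, it selects the set $Z(s,b)$ of the $K$ experts with the largest values $s_i+b_i$, with ties broken toward smaller indices. A batch has $T$ tokens, so the average load is $\ell=KT/n$.

> **Algorithm 1: The Sign Rule [1]**
>
> Set $b[0]=0$. For $t=0,1,2,\dots$:
> 1. Let $L_i[t]$ be the number of tokens $s$ in batch $t$ with $i\in Z(s,b[t])$.
> 2. Set $b_i[t+1]=b_i[t]+\gamma\,\mathrm{sign}(\ell-L_i[t])$, where $\mathrm{sign}(0)=0$.

Expert $i$ is *overloaded* at step $t$ if $L_i[t]>\ell$, and *underloaded* if $L_i[t]<\ell$. We track the integer *heights*

$$u[t]=b[t]/\gamma+t\mathbf 1 .$$

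A height increases by $0$ when the expert is overloaded, by $2$ when it is underloaded, and by $1$ otherwise.

**Proposition 1 (Substitutes).** *If $b'_i-b_i\le b'_j-b_j$ for all $j$, then $i\in Z(s,b')$ implies $i\in Z(s,b)$.*

**Proposition 2 (Bounded Spread [4]).** *For every sequence of batches, $|u_i[t]-u_j[t]|\le S$ for all $i,j,t$.*

### 2.2 Reference Loads and Step Sensitivity

A *reference measure* $\mu$ is a measure of total mass $T$ on $[0,1]^n$. Its loads are

$$\lambda_i(b)=\mu\{s:i\in Z(s,b)\},\qquad\text{so that}\qquad \sum_i\lambda_i(b)=n\ell .$$

For a fixed batch, we take $\mu$ to be its counting measure. For a random batch, we take the expected counting measure, so $\lambda_i(b)$ is the expected load. The *step sensitivity* is

$$\Delta=\sup\{\lambda_i(b+2\gamma e_i)-\lambda_i(b)\;:\;i\in[n],\ \lambda_i(b)\le2\ell\}.$$

If each $\lambda_i/\ell$ is $\rho$-Lipschitz in $b_i$, then $\Delta/\ell\le2\rho\gamma$.

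A token that selects $i$ at $b+2\gamma e_i$ but not at $b$ must satisfy

$$s_j-s_i\in[\,b_i-b_j,\ b_i-b_j+2\gamma\,]\quad\text{for some }j\ne i. \tag{1}$$

Thus, if each difference $s_j-s_i$ takes distinct values across a fixed batch, then $\Delta\le n-1$ for all small $\gamma$.

**Proposition 3 (Error Since the Last Crossing).** *Fix any reference measure and steps $t'<t$.*

1. *If $i$ is overloaded at every step strictly between $t'$ and $t$, and $\lambda_i(b[t'])\le2\ell$, then $\lambda_i(b[t])\le\lambda_i(b[t'])+\Delta$.*
2. *If $i$ is underloaded at every such step, then $\lambda_i(b[t])\ge\min\{\lambda_i(b[t'])-\Delta,\ 2\ell\}$.*

The three propositions are proved in Appendix A. By Proposition 3, our task is to bound how long an expert can stay on one side of $\ell$.

## 3 The Long-Run Behavior of the Sign Rule on a Fixed Batch

We first study a comparison process, and then derive matching bounds for a batch that is repeated at every step. Complete proofs are in Appendix B.

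### 3.1 The Firing Process and Repeated Firing

For any reference measure, define the *firing map* $G:\mathbb Z^n\to\mathbb Z^n$ by

$$G(w)_i=w_i+\mathbb 1[\lambda_i(\gamma w)\le\ell].$$

Expert $i$ *fires* at $w$ if the indicator equals one. Clearly $G(w+c\mathbf1)=G(w)+c\mathbf1$ for integers $c$.

The map is also monotone. Suppose $w\le w'$. If $w_i<w'_i$, then $G(w)_i\le w'_i\le G(w')_i$. If $w_i=w'_i$, then Proposition 1 shows that $i$ fires at $w'$ whenever it fires at $w$.

**Lemma 4 (Repeated Firing).** *From every $w\in\mathbb Z^n$, some expert fires at least twice during the next $K+2$ applications of $G$.*

*Proof sketch.* Otherwise, we can choose for each expert a time at which its load exceeds $\ell$, in such a way that each token is counted at most $K$ times in total. This gives $n\ell<KT$, a contradiction.

**Lemma 5 (Firing Rate).** *For every integer $k\ge1$, we have $\max_iG^{(K+2)k}(0)_i\ge k+1$.*

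### 3.2 Upper and Lower Bounds on the Recovery Time

**Theorem 6 (Convergence on a Fixed Batch).** *Suppose the same batch is used at every step, and let $W_0=(K+2)S$.*

1. *No expert is overloaded for $2W_0$ consecutive steps. For all $t\ge W_0$,*
$$\max_iL_i[t]\le\ell+\Delta .$$
2. *For all $t\ge1$,*
$$\min_iL_i[W_0+t]\ge\ell-\Delta\max\Big\{1,\frac{nS}{2t}\Big\}.$$
3. *For $t\ge W_0$, the total unbiased score of the routing is at least $\mathrm{OPT}-(1+2\gamma)n\Delta$, where $\mathrm{OPT}$ is the best total score of an exactly balanced fractional assignment.*

Since a batch makes $n\ell$ selections, the score lost per selection is at most $(1+2\gamma)\Delta/\ell$. The next result shows that the different time scales in parts 1 and 2 are inherent to the rule.

**Theorem 7 (Matching Lower Bounds).** *Let $n\ge4$ and $K\le n/2$. For each statement below, there is a fixed batch satisfying it for all sufficiently small $\gamma$.*

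1. *Some expert has load at least $\ell+\lfloor\frac{n-1}{K+1}\rfloor\frac\Delta3$ at every step $t\le(K+1)(\frac1{5\gamma}-1)$.*
2. *Given an integer $2\le r\le n/2$, some expert has load at most $\ell-\lfloor\frac{n-1}{r}\rfloor\frac\Delta3$ at every step $t\le r(\frac1{5\gamma}-1)$.*

Fix any constant $C\ge1$, and let $n/K$ be sufficiently large. Then the worst-case time to bring all overloads within $C\Delta$ is $\Theta(K/\gamma)$. For underloads it is $\Theta(n/\gamma)$. The error $\Delta$ is also necessary: Appendix B ends with a batch on which an overload of at least $\Delta-2$ recurs forever.

## 4 Balancing Random and Drifting Batches

We now use a new batch at each step. Let $\mathcal F_t$ be the history before batch $t$. Complete proofs are in Appendix C.

### 4.1 Recovery under Sampling Noise

The time bound needs only a weak property of the noise.

**Definition 8 (Median Condition).** The batches satisfy the *median condition* with parameter $q>0$, relative to $\mu$, if for all $i$ and $t$,

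$$\lambda_i(b[t])\le\ell\quad\Longrightarrow\quad\mathbb P(L_i[t]\le\ell\mid\mathcal F_t)\ge q .$$

For a failure probability $\eta\in(0,1)$, set

$$W=\Big\lceil\frac{\ln(2n)}q\Big\rceil\cdot\max\big\{8(K+2)S,\ \lceil8\ln(1/\eta)\rceil\big\}.$$

**Lemma 9.** *Assume the median condition, and fix any window of $W$ consecutive steps. With probability at least $1-\eta$, no expert is overloaded throughout the window.*

*Proof sketch.* In each block of $\lceil\ln(2n)/q\rceil$ steps, the heights complete one application of $G$ with probability at least $1/2$. Lemma 5 then applies.

**Theorem 10 (Convergence on Random Batches).** *Suppose the batches are i.i.d., and each consists of independent sequences of at most $d$ tokens. Let $\mu$ be the expected counting measure, and assume the median condition. Put $\Lambda=d\ln\big(n(W+nS)/\eta\big)$, and assume $\ell\ge\max\{4\Lambda,\Delta\}$.*

1. *For each $t\ge W$, with probability at least $1-3\eta$,*
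$$\mathrm{MaxVio}[t]\le\frac\Delta\ell+5\sqrt{\frac\Lambda\ell}.$$
2. *For each $t\ge nS$, with probability at least $1-3\eta$, every load is at least $\ell-\Delta-5\sqrt{\ell\Lambda}$.*

*If tokens are independent ($d=1$) and $\ell$ is an integer, the median condition holds automatically with $q=1/2$.*

The sign rule responds to medians, so one might expect a persistent error in the expected loads even for very small steps. For i.i.d. tokens there is none. The discrepancy between median and mean is common to all experts, and it only moves the biases together.

**Theorem 11 (Exact Balance for Vanishing Steps).** *Suppose all tokens are i.i.d., and $s_i-s_j$ has no atoms for $i\ne j$. Then for every batch size $T\ge1$,*

$$\lim_{\gamma\to0}\ \limsup_{t\to\infty}\ \frac1t\sum_{\tau<t}\mathbb E\max_i|\lambda_i(b[\tau])-\ell|=0 .$$

### 4.2 Recovery under Arbitrary Drift

During training, the scores may change in response to earlier routing decisions. The next guarantee allows this, and uses only a recent window of batches.

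**Theorem 12 (Tracking).** *For every sequence of batches, no expert is overloaded for $nS$ consecutive steps, or underloaded for $nS$ consecutive steps. Moreover, let $t\ge nS$, and let $\mu$ be any reference measure. If*

$$|L_i[t']-\lambda_i(b[t'])|\le\varepsilon\le\ell\qquad\text{for all } t-nS\le t'<t,$$

*then $|\lambda_i(b[t])-\ell|\le\Delta+\varepsilon$.*

One may take $\mu$ to be batch $t$ itself. For arbitrary sequences, the order $n/\gamma$ for the length of an overload cannot be improved, even when $K=1$ (Appendix C).

## 5 Discussion

The sign rule clears overloads on a time scale set by the number of experts that each token selects. It can clear underloads much more slowly, on a scale set by the total number of experts. A small MaxVio can therefore coexist for a long time with a neglected expert.

Our bounds are tight for fixed batches. For random batches, a factor $\log n$ separates the upper bound from the fixed-batch lower bound. We treat plain top-$K$ routing. The group-limited routing in [2] need not satisfy Proposition 1, and is not covered. Finally, Theorem 12 takes the change in scores as an input. Bounding that change from the training dynamics is a separate problem.

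## Appendix A: Proofs from Section 2

**Proof of Proposition 1.** Every expert ranked above $i$ at $b$ is still ranked above $i$ at $b'$. An expert is selected exactly when at most $K-1$ experts rank above it. ∎

**Proof of Proposition 2.** Induct on $t$. If $u_i[t]-u_j[t]\le\lfloor1/\gamma\rfloor$, the next difference is at most $S$. Otherwise $b_i[t]-b_j[t]>1$, so every token selecting $j$ also selects $i$. Then $L_i[t]\ge L_j[t]$, and the difference does not increase. ∎

**Proof of Proposition 3.** In the first case, $u_i$ gains at most $2$ between $t'$ and $t$, and no height decreases. Proposition 1 gives

$$\lambda_i(b[t])\le\lambda_i(b[t']+2\gamma e_i)\le\lambda_i(b[t'])+\Delta .$$

In the second case, $u_i$ gains at least $2(t-t'-1)$, and every height gains at most $2(t-t')$. Hence $\lambda_i(b[t])\ge\lambda_i(c)$, where $c=b[t']-2\gamma e_i$. Either $\lambda_i(c)>2\ell$, or the definition of $\Delta$ gives $\lambda_i(c)\ge\lambda_i(b[t'])-\Delta$. ∎

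## Appendix B: Proofs from Section 3

### B.1 The Firing Process

**Proof of Lemma 4.** Let $w^k=G^k(w)$, and let $U_k$ be the set of experts that fire at $w^k$. Suppose that $U_0,\dots,U_{K+1}$ are pairwise disjoint. Give expert $i$ the inspection time

$$\tau(i)=\begin{cases}k-1,& i\in U_k\text{ for some }1\le k\le K+1,\\ K+1,&\text{otherwise.}\end{cases}$$

By disjointness, $i$ does not fire at time $\tau(i)$. Therefore

$$\sum_i\lambda_i(\gamma w^{\tau(i)})>n\ell=KT. \tag{2}$$

Fix a token $s$. Write $Z_k=Z(s,\gamma w^k)$ and $C=\{i:i\in Z_{\tau(i)}\}$. We show that $|C|\le K$. Integrating this over $\mu$ contradicts (2).

Proposition 1 gives two facts for times in $\{0,\dots,K+1\}$.

* **(a)** If $k\le k'$ and $w_i^k=w_i^{k'}$, then $i\in Z_{k'}$ implies $i\in Z_k$. This holds because no coordinate decreases.
* **(b)** If $i\in Z_0$ and $i$ fires before time $k$, then $i\in Z_k$. This holds because no coordinate has gained more than one unit.

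Since $|Z_0|=K$, there is some $k\in\{1,\dots,K+1\}$ with $U_k\cap Z_0=\emptyset$. Fix such a $k$.

First, we claim $C\setminus Z_0\subseteq Z_k\setminus Z_0$. Take $i\in C\setminus Z_0$. If $i\notin U_0$, then $w_i^{\tau(i)}=w_i^0$, and (a) would give $i\in Z_0$. Hence $i\in U_0$. Its inspection time is then $K+1$, and its coordinate is constant from time $1$ to time $K+1$. By (a), $i\in Z_k$.

Second, we claim $Z_0\setminus Z_k\subseteq Z_0\setminus C$. Take $i\in Z_0\setminus Z_k$. It does not fire before time $k$, by (b). It does not fire at time $k$, by the choice of $k$. Thus $\tau(i)\ge k$ and $w_i^{\tau(i)}=w_i^k$. By (a), $i\notin Z_{\tau(i)}$, so $i\notin C$.

Since $|Z_k|=|Z_0|$, the two claims give

$$|C\setminus Z_0|\le|Z_k\setminus Z_0|=|Z_0\setminus Z_k|\le|Z_0\setminus C|.$$

Hence $|C|\le|Z_0|=K$. ∎

**Proof of Lemma 5.** Let $H=G^{K+2}$, and suppose $H^k(0)\le k\mathbf1$. Define the coordinatewise minimum

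$$v=\min_{0\le r<k}\big(H^r(0)-r\mathbf1\big).$$

Since $H$ is monotone and commutes with integer shifts,

$$H(v)\le\min_{1\le r\le k}\big(H^r(0)-r\mathbf1\big)+\mathbf1\le v+\mathbf1 .$$

The last inequality holds because the term $r=k$ is at most $0$, which is the term $r=0$. So no expert fires twice in the $K+2$ steps starting from $v$. This contradicts Lemma 4. ∎

We will use the following consequence twice. Let $t_0\le t_1$ and $a=\min_ju_j[t_0]$. Then

$$u[t_1]\ge G^{2(K+2)S}(a\mathbf1)\quad\Longrightarrow\quad u_i[t_1]>u_i[t_0]\ \text{ for every }i. \tag{3}$$

Indeed, Lemma 5 gives $\max_ju_j[t_1]\ge a+2S+1$. Proposition 2 then gives $u_i[t_1]\ge a+S+1$ and $u_i[t_0]\le a+S$.

### B.2 The Upper Bounds

**Proof of Theorem 6.** *Part 1.* For a fixed batch, $u[t+1]\ge G(u[t])$. By monotonicity, $u[t_0+t]\ge G^t(a\mathbf1)$, where $a=\min_ju_j[t_0]$. So (3) rules out $2W_0$ consecutive overloads.

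Starting from $u[0]=0$, Lemma 5 gives $\max_ju_j[W_0]\ge S+1$. By Proposition 2, every $u_i[W_0]$ is positive. Thus for each $i$ and each $t\ge W_0$, there is a last step $t'<t$ with $L_i[t']\le\ell$. Proposition 3 gives $L_i[t]\le\ell+\Delta$.

*Part 2.* Suppose $L_i[W_0+t]=\ell-x$ with $x>\Delta$. By Proposition 3, expert $i$ was underloaded at every earlier step. Its height has therefore always been the largest. By Proposition 1 its load has never decreased, so its deficit has always been at least $x$.

From step $W_0$ on, each surplus is at most $\Delta$. Hence at least $x/\Delta$ experts are overloaded at each of the next $t$ steps. Each such step increases $\sum_j(u_i-u_j)$ by at least $2x/\Delta$. This sum stays in $[0,nS]$, so $2tx/\Delta\le nS$.

*Part 3.* Let $V$ be the total unbiased score at biases $b=b[t]$, and let $L$ be the load vector. Top-$K$ routing maximizes the biased score, so $V+\langle b,L\rangle\ge\mathrm{OPT}+\ell\sum_ib_i$. Using $\sum_i(L_i-\ell)=0$,

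$$\mathrm{OPT}-V\le\sum_i\big(b_i-\min_jb_j\big)(L_i-\ell)\le\gamma S\,n\Delta\le(1+2\gamma)n\Delta.\qquad∎$$

### B.3 The Lower Bounds

**Proof of Theorem 7.** For part 1, set $r=K+1$, $k=K$ and $\sigma=+1$. For part 2, use the given $r$, with $k=1$ and $\sigma=-1$. Let $m=\lfloor(n-1)/r\rfloor$ and $h=2n$. Choose $m$ disjoint groups of $r$ experts, none containing expert $n$. Let $\ell\ge2mh$ be a multiple of $K$, and let $T=n\ell/K\ge2\ell$.

*The batch.* Call a score *high* if it lies in $[0.9,1]$ and *low* if it lies in $[0,0.1]$. Each group has $h$ *floating* tokens. These have score exactly $1/2$ on the group, high scores on $K-k$ experts outside it, and low scores elsewhere. The other $T-mh$ tokens have $K$ high scores and are low elsewhere.

We arrange that expert $i$ is high for exactly $d_i$ tokens:

| | Group members | Expert $n$ | Other experts |
|---|---|---|---|
| Part 1 | $\ell+1-h$ | $\ell+mh-(n-1)$ | $\ell+1$ |
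| Part 2 | $\ell-1$ | $\ell-mh+(n-1)$ | $\ell-1$ |

To see that this is possible, note that in both cases $\sum_id_i=n\ell-mhk$ and $|d_i-\ell|\le mh$. The floating tokens supply $mh(K-k)$ high scores, at most $mh$ per expert. The remaining requirements therefore lie in $[0,T-mh]$ and sum to $K(T-mh)$. List the experts in order, each with its remaining multiplicity, and deal the list cyclically to the other tokens. Each token receives $K$ distinct experts.

Choose all high and low scores generically. For each pair $i\ne j$, the differences $s_j-s_i$ are then distinct across tokens, except among the floating tokens of a group containing both experts. By (1), for small $\gamma$ we have $\Delta\le h+n-1<3n$.

*The dynamics.* While the spread of the biases is below $0.4$, every token selects all its high experts. A floating token also selects the $k$ members of its group that rank first by bias.

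In part 1, one least-biased member of each group has load $\ell+1-h$, and all other experts are overloaded. In part 2, one most-biased member of each group has load $\ell-1+h$, and all other experts are underloaded.

In either case, relative to expert $n$, exactly one member of each group moves by $2\gamma\sigma$ per step, and the members take turns. After $t$ steps the spread is at most $2\gamma\lceil t/r\rceil$. This is below $0.4$ for $t\le r(\frac1{5\gamma}-1)$. Throughout that period,

$$\sigma(L_n[t]-\ell)=mh-(n-1)\ge mn\ge m\Delta/3 .\qquad∎$$

**The error $\Delta$ is necessary.** Take $n=2$, $K=1$ and integers $\ell\ge h\ge2$. Use $h$ tokens with tied scores, $\ell-1$ tokens that are high only for expert 1, and $\ell+1-h$ tokens that are high only for expert 2. For generic high and low scores and small $\gamma$, we have $\Delta\le h+1$. The loads alternate forever between $(\ell-1+h,\ \ell+1-h)$ and $(\ell-1,\ \ell+1)$.

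## Appendix C: Proofs from Section 4

**Proof of Lemma 9.** Let the window start at $t_0$. Divide it into $M$ blocks of length $B=\lceil\ln(2n)/q\rceil$, where $M$ is the second factor in the definition of $W$.

We maintain a vector $w\le u$, starting from $w=(\min_ju_j[t_0])\mathbf1$. Call a block *good* if $u\ge G(w)$ at its end. After a good block, replace $w$ by $G(w)$. Otherwise leave $w$ unchanged.

Condition on the history at the start of a block, and let $i$ be an expert that fires at $w$. As long as $u_i=w_i$, Proposition 1 gives $\lambda_i(\gamma u)\le\lambda_i(\gamma w)\le\ell$. At each such step, $u_i$ increases with conditional probability at least $q$. A union bound shows that the block is good with conditional probability at least $1-n(1-q)^B\ge1/2$.

By the Azuma–Hoeffding inequality, at least $M/4\ge2(K+2)S$ blocks are good, except with probability $e^{-M/8}\le\eta$. In that event, (3) shows that every height increases during the window. ∎

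**Proof of Theorem 10.** Let $X$ be a sum of independent $[0,d]$-valued variables with mean $\lambda\le\bar\lambda$. We use the standard Chernoff bounds, valid for $x>0$:

$$\mathbb P(X\le\lambda-x)\le\exp\Big(-\frac{x^2}{2d\lambda}\Big),\qquad
\mathbb P(X\ge\bar\lambda+x)\le\exp\Big(-\frac{x^2}{d(2\bar\lambda+2x/3)}\Big). \tag{4}$$

Given $\mathcal F_t$, they apply to $L_i[t]$, whose mean is $\lambda_i(b[t])$. We also use that $(\lambda-y)^2/\lambda$ is increasing in $\lambda$ for $\lambda>y\ge0$.

Put $\varepsilon=2\sqrt{\ell\Lambda}\le\ell$. Call a pair $(i,t')$ *misleading* in either of two cases:

* $\lambda_i(b[t'])>\ell+\varepsilon$ and $L_i[t']\le\ell$;
* $\lambda_i(b[t'])<\ell-\varepsilon$ and $L_i[t']\ge\ell$.

By (4), a given pair is misleading with probability at most

$$e^{-\varepsilon^2/(4d\ell)}=e^{-\Lambda/d}=\frac{\eta}{n(W+nS)} .$$

*Part 1.* With probability at least $1-2\eta$, the conclusion of Lemma 9 holds for the $W$ steps before $t$, and that window contains no misleading pair. For each $i$, take the last step $t'$ in the window with $L_i[t']\le\ell$. Then $\lambda_i(b[t'])\le\ell+\varepsilon$, and Proposition 3 gives

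$$\lambda_i(b[t])\le\ell+\varepsilon+\Delta\le3\ell .$$

Apply the upper bound in (4) to batch $t$, with $\bar\lambda=\ell+\varepsilon+\Delta$ and $x=3\sqrt{\ell\Lambda}\le3\ell/2$. The failure probability per expert is at most $e^{-9\Lambda/(7d)}\le\eta/n$. This proves part 1.

*Part 2.* By the first assertion of Theorem 12, proved independently below, each expert has load at least $\ell$ at one of the $nS$ steps before $t$. With probability at least $1-\eta$, that window contains no misleading pair. Proposition 3 then gives $\lambda_i(b[t])\ge\ell-\varepsilon-\Delta$ for all $i$. By the lower bound in (4), a load falls a further $3\sqrt{\ell\Lambda}$ below this level with probability at most $\eta/n$. This proves part 2.

*Independent tokens.* Jogdeo and Samuels [14] proved that if a sum of independent Bernoulli variables has an integer mean, then that mean is a median. If the mean is below the integer $\ell\le T$, increase the success probabilities until it equals $\ell$. This can only decrease $\mathbb P(L_i\le\ell)$, so the original probability is at least $1/2$. ∎

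**Proof of Theorem 11.** Let $\bar\Delta$ be the supremum defining $\Delta$, but taken over all $b$. By (1) and the absence of atoms, $\bar\Delta\to0$ as $\gamma\to0$. Define

$$\Phi(b)=\int\sum_{i\in Z(s,b)}(s_i+b_i)\,d\mu(s)-\ell\sum_ib_i .$$

The sum of the $K$ largest coordinates of a vector is at least $K/n$ times its total. Hence $\Phi\ge0$. Also $\Phi(0)\le n\ell$.

Evaluating at $b$ the selections made at $b'$ gives $\Phi(b')-\Phi(b)\le\langle\lambda(b')-\ell\mathbf1,\ b'-b\rangle$. By Proposition 1, one update changes each $\lambda_i$ by at most $\bar\Delta$. Therefore

$$\Phi(b[t+1])-\Phi(b[t])\le\gamma\sum_i(\lambda_i(b[t])-\ell)\,\mathrm{sign}(\ell-L_i[t])+\gamma n\bar\Delta .$$

For $x\in[0,T]$, let $f(x)=\mathbb E\,\mathrm{sign}(\ell-\mathrm{Bin}(T,x/T))$. This function is continuous and strictly decreasing. So $\psi(x)=(\ell-x)(f(x)-f(\ell))$ is continuous, and positive except at $x=\ell$.

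Because $\sum_i(\lambda_i-\ell)=0$, the sum in the last display has conditional expectation $-\sum_i\psi(\lambda_i(b[t]))$. Telescoping gives

$$\frac1t\sum_{\tau<t}\mathbb E\sum_i\psi(\lambda_i(b[\tau]))\le\frac{n\ell}{\gamma t}+n\bar\Delta .$$

For small $a>0$, let $c_a>0$ be the minimum of $\psi$ over $|x-\ell|\ge a$. Then $\max_i|\lambda_i-\ell|\le a+(T/c_a)\sum_i\psi(\lambda_i)$. Let $t\to\infty$, then $\gamma\to0$, and finally $a\to0$. ∎

**Proof of Theorem 12.** Whenever $i$ is overloaded, some other expert is underloaded, so $\sum_j(u_j-u_i)$ increases by at least $2$. By Proposition 2, this sum lies in $[-(n-1)S,(n-1)S]$. Hence an overload lasts at most $(n-1)S$ consecutive steps. Whenever $i$ is underloaded, the same sum decreases by at least $2$, which gives the same bound for underloads.

Now take the last step $t'<t$ with $L_i[t']\le\ell$. It lies in the stated window, so $\lambda_i(b[t'])\le\ell+\varepsilon\le2\ell$. Proposition 3 gives $\lambda_i(b[t])\le\ell+\varepsilon+\Delta$. Taking instead the last step with $L_i[t']\ge\ell$ gives the lower bound. ∎

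**Long overloads under drift.** Let $K=1$, and let $\ell\ge n-1$ be an integer. Give each token score $1$ for one preferred expert and score $0$ elsewhere. At each step, one of the experts $1,\dots,n-1$, taken in cyclic order, is preferred by $\ell-(n-1)$ tokens. Every other expert is preferred by $\ell+1$ tokens.

Routing follows these preferences while the spread of the biases is below $1$. After $t$ steps the spread is $2\gamma\lceil t/(n-1)\rceil$. Hence expert $n$ is overloaded at every step $t\le(n-1)(\frac1{2\gamma}-1)$.
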